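\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\A{\mathbb A}
\renewcommand\O{\mathcal O}
\renewcommand\L{\mathcal L}
\newcommand\X{\mathcal X}
\newcommand\cB{\mathcal B}
\newcommand\cM{\mathcal M}
\newcommand\cG{\mathcal G}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Supp}{\operatorname{Supp}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\numberwithin{equation}{section}

\title[CM minimization and slope semistability]
{A direct proof that CM minimization implies slope semistability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
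Ohno proved that if a polarized family over a curve has a smooth central fiber and minimizes the CM degree among all fillings, then that fiber is slope semistable. We give a short proof which uses no test configuration and no degeneration of the family. The slope inequality is read off from one equality of Cartier divisors on a blow-up of the total space.
\end{abstract}

\maketitle

\section{Introduction}

All schemes are defined over $\C$, and varieties are irreducible and reduced. A \emph{polarized family} $(\X,\L)\to C$ is a flat projective morphism from a variety to a smooth projective curve, together with a relatively ample $\Q$-line bundle. Given a closed point $0\in C$, a \emph{filling} is a polarized family over $C$ which is isomorphic to $(\X,\L)$ over $C\setminus\{0\}$.

A filling with K-semistable central fiber is expected to have the smallest CM degree. Results of this kind are due to Wang and Xu \cite{WX14} for canonically polarized varieties, to Odaka \cite{Od12} for Calabi--Yau varieties, to Blum and Xu \cite{BX19} for Fano varieties, and to Hattori \cite{Ha22} for further classes. Odaka also conjectured a converse, in which base changes are allowed (see \cite[Conjecture 1.1]{Oh22}), and Frey \cite{Fr26} has recently proved a converse for Fano varieties. For arbitrary polarizations, and without base change, one has the following theorem. Our purpose is to simplify its proof.

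\begin{thm}[Ohno \cite{Oh22}]\label{main}
Let $(\X,\L)\to C$ be a polarized family whose fiber $\X_0$ over a closed point $0\in C$ is a smooth variety. If $\CM(\X,\L)\le\CM(\X',\L')$ for every filling $(\X',\L')$, then $(\X_0,\L_0)$ is slope semistable.
\end{thm}

To test a subscheme $Z\subset\X_0$, Ohno compares $\X$ with the filling $\cB=\Bl_Z\X$. He blows up $\X\times\A^1$ twice in order to degenerate $\cB$ to the union of $\X$ and a test configuration, a construction also found in \cite{OT13}. He excludes further components of the limit by studying initial ideals in an extended Rees algebra. The degeneration then transfers to $\cB$ two results of Ross and Thomas \cite{RT07} on that test configuration: its ampleness, and the formula for its Donaldson--Futaki invariant. We keep Ohno's choice of filling, but need neither the degeneration nor these two results.

\medskip
\noindent{\bf Sketch of the proof of the main theorem.}

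Let $E\subset\cB$ be the exceptional divisor and $\hat V$ the strict transform of $V=\X_0$. Smoothness of $V$ gives
\[
\cB_0=\hat V+E.
\]
Subtracting $E$ from a line bundle therefore amounts to subtracting a fiber and adding $\hat V$. The first operation lowers the Euler characteristic by that of a fiber, and the second raises it by an Euler characteristic on $\hat V$. These are the quantities which define the slopes of $V$ and of the ideal of $Z$. Summing them shows that the change of the CM degree is a positive multiple of the difference of the two slopes. The same equality of divisors gives the required ampleness on $\cB$.

\medskip

Several ingredients have antecedents. For a product family the equality $\cB_0=\hat V+E$ is classical \cite[\S5.1]{Ful}. The identity of ideals behind it is the simplest case of \cite[Lemma 4.1]{Oh22}, which is also proved in formal coordinates. The sum in \eqref{sum} below, its asymptotic evaluation, and the interpolation between a nef and an ample class all occur for product families in \cite[\S4]{RT07}. Hattori \cite{Ha22} expresses a difference of CM degrees through a filtration, obtained by twisting by vertical divisors and restricting sections to the central fiber; our recursion \eqref{step} is an elementary relative of that idea. None of these results is assumed below.

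\section{Preliminaries}

In this section we fix the definitions. Line bundles are written additively, and $k$ denotes a sufficiently divisible positive integer. We use Snapper's theorem \cite[Chapter I, \S1]{Kl66}: for a coherent sheaf $\cG$ and line bundles $H_1,\dots,H_r$ on a projective scheme, $\chi(\cG(m_1H_1+\dots+m_rH_r))$ is a polynomial in $m_1,\dots,m_r$ of total degree at most $\dim\Supp\cG$.

\subsection{The CM degree}

Let $(\X,\L)\to C$ be a polarized family whose central fiber $(V,L)=(\X_0,\L_0)$ has dimension $n$. Write
\begin{align*}
\chi(V,kL)&=a_0k^n+a_1k^{n-1}+O(k^{n-2}),\\
\chi(\X,k\L)&=b_0k^{n+1}+b_1k^n+O(k^{n-1}).
\end{align*}

\begin{defn}
The \emph{CM degree} of the family is
\[
\CM(\X,\L)=a_1b_0-a_0b_1+(1-g(C))a_0^2,
\]
where $g(C)$ is the genus of $C$.
\end{defn}

Euler characteristics are constant in flat projective families, so all fillings have the same $a_0$ and $a_1$.

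\subsection{Slope stability}

Suppose that $V$ is a variety, and let $Z\subsetneq V$ be a closed subscheme with ideal $J\subset\O_V$. Let $\sigma:\hat V=\Bl_ZV\to V$ be the blow-up, with exceptional Cartier divisor $F$. The \emph{Seshadri constant} of $Z$ is
\[
\epsilon=\sup\{x>0\mid \sigma^*L-xF\text{ is ample}\}.
\]
By Snapper's theorem, $\chi(\hat V,k\sigma^*L-jF)$ is a polynomial in $(k,j)$ of total degree at most $n$. Separating its homogeneous parts, we write
\begin{equation}\label{poly}
\chi(\hat V,k\sigma^*L-jF)=\sum_{i=0}^n a_i(j/k)\,k^{n-i}
\end{equation}
with polynomials $a_i(x)$. For $0<x<\epsilon$ the class $\sigma^*L-xF$ is ample, so $a_0(x)>0$. The symbols $a_0,a_1$ without an argument always denote the constants above.

\begin{defn}[\cite{RT07}]
Put
\[
\mu(V,L)=\frac{a_1}{a_0},\qquad
\mu_c(J,L)=\frac{\int_0^c\bigl(a_1(x)+\frac12a_0'(x)\bigr)\,dx}{\int_0^ca_0(x)\,dx}.
\]
We call $(V,L)$ \emph{slope semistable} if $\mu_c(J,L)\le\mu(V,L)$ for all closed subschemes $Z\subsetneq V$ and all rational $c\in(0,\epsilon]$.
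\end{defn}

\section{Blowing up the family}\label{blowup}

Let $(\X,\L)\to C$ be a polarized family whose central fiber $V$ is a variety, and let $Z\subsetneq V$ be as above. We compute the CM degree of $\Bl_Z\X$ under a hypothesis on its central fiber. Section \ref{proof} verifies this hypothesis for smooth $V$.

\subsection{Construction}

Let $I\subset\O_\X$ be the ideal of $Z$ in $\X$, and let
\[
\pi:\cB=\Proj\bigoplus_{m\ge0}I^m\longrightarrow\X
\]
be the blow-up, with exceptional Cartier divisor $E$. Then $\cB$ is a projective variety dominating $C$, so it is flat over $C$. The surjections $I^m\to J^m$ embed $\hat V$ in the fiber $\cB_0$, and $E|_{\hat V}=F$. For $x\in\Q$ put
\[
\cM_x=\pi^*\L-xE.
\]
Our hypothesis is that $\hat V$ is a Cartier divisor on $\cB$ and that
\begin{equation}\label{fiber}
\cB_0=\hat V+E.
\end{equation}

\begin{lem}\label{ample}
If \eqref{fiber} holds, then $(\cB,\cM_c)$ is a filling for every rational $c\in(0,\epsilon)$.
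\end{lem}

\begin{proof}
Nothing has changed over $C\setminus\{0\}$, and relative ampleness can be tested on fibers \cite[Theorem 1.7.8]{Laz}. So we must show that $\cM_c$ is ample on $\cB_0$.

Choose a rational $x>c$ such that $\cM_x|_{\hat V}=\sigma^*L-xF$ is ample, and let $\Gamma\subset\cB_0$ be an integral curve. If $\Gamma\subset\hat V$, then $\cM_x\cdot\Gamma>0$. Otherwise \eqref{fiber} and $\cB_0\cdot\Gamma=0$ give
\[
\cM_x\cdot\Gamma=\pi^*\L\cdot\Gamma+x\,\hat V\cdot\Gamma\ge0.
\]
Thus $\cM_x$ is nef on $\cB_0$. Since $-E$ is $\pi$-ample, $\cM_\delta$ is ample on $\cB_0$ for small rational $\delta\in(0,c)$. Now $\cM_c$ is a combination of $\cM_\delta$ and $\cM_x$ with positive coefficients, and the sum of an ample class and a nef class is ample \cite[Corollary 1.4.10]{Laz}.
\end{proof}

\subsection{Comparison of the CM degrees}

\begin{prop}\label{compare}
If \eqref{fiber} holds, then for every rational $c\in(0,\epsilon)$,
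\[
\CM(\cB,\cM_c)-\CM(\X,\L)
=a_0\bigl(\mu(V,L)-\mu_c(J,L)\bigr)\int_0^ca_0(x)\,dx.
\]
\end{prop}

\begin{proof}
Put $H_j=k\pi^*\L-jE$. By \eqref{fiber} we have $H_j-\hat V=H_{j-1}-\cB_0$. Take Euler characteristics of both sides, using the restriction sequences of the Cartier divisors $\hat V$ and $\cB_0$:
\[
\chi(\cB,H_j)-\chi(\hat V,H_j)=\chi(\cB,H_{j-1})-\chi(\cB_0,H_{j-1}).
\]
On a general fiber $H_{j-1}$ agrees with $k\L$, so flatness of $\cB$ and $\X$ gives $\chi(\cB_0,H_{j-1})=\chi(V,kL)$. Hence
\begin{equation}\label{step}
\chi(\cB,H_j)-\chi(\cB,H_{j-1})=\chi(\hat V,k\sigma^*L-jF)-\chi(V,kL).
\end{equation}

The sheaves $\pi_*\O_\cB/\O_\X$ and $R^i\pi_*\O_\cB$ for $i>0$ are supported on $Z$, which has dimension at most $n-1$. By the Leray spectral sequence and the projection formula, $\chi(\cB,H_0)=\chi(\X,k\L)+O(k^{n-1})$. Since $H_{ck}=k\cM_c$, summing \eqref{step} over $1\le j\le ck$ yields
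\begin{multline}\label{sum}
\chi(\cB,k\cM_c)-\chi(\X,k\L)\\
=\sum_{j=1}^{ck}\chi(\hat V,k\sigma^*L-jF)-ck\,\chi(V,kL)+O(k^{n-1}).
\end{multline}
Insert \eqref{poly}, and apply to each polynomial $a_i(x)$ the trapezoidal rule
\[
\sum_{j=1}^{ck}f(j/k)=k\int_0^cf(x)\,dx+\frac12\int_0^cf'(x)\,dx+O(k^{-1}).
\]
We find that passing from $(\X,\L)$ to $(\cB,\cM_c)$ changes $b_0$ and $b_1$ by
\[
\Delta b_0=\int_0^ca_0(x)\,dx-ca_0,\qquad
\Delta b_1=\int_0^c\Bigl(a_1(x)+\frac{a_0'(x)}2\Bigr)dx-ca_1.
\]
The CM degree therefore changes by
\[
a_1\Delta b_0-a_0\Delta b_1
=a_1\int_0^ca_0(x)\,dx-a_0\int_0^c\Bigl(a_1(x)+\frac{a_0'(x)}2\Bigr)dx,
\]
which is the stated formula.
\end{proof}

\section{Proof of the main theorem}\label{proof}

We keep the notation of Section \ref{blowup}. Smoothness enters only through the next lemma.

\begin{lem}\label{smooth}
If $V$ is smooth, then $\hat V$ is a Cartier divisor on $\cB$ and \eqref{fiber} holds.
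\end{lem}

\begin{proof}
We work over a neighborhood of $0\in C$ on which the point $0$ is cut out by a function $t$. Since $Z$ is a subscheme of $V$, we have $t\in I$. Viewed in degree one of $\bigoplus I^m$, the element $t$ is a section of $\O_\cB(1)=\O_\cB(-E)$ whose zero scheme is the Cartier divisor $\cB_0-E$. Thus $\cB_0-E$ and $\hat V$ are defined by homogeneous ideals whose parts of degree $m\ge1$ are $tI^{m-1}$ and $I^m\cap(t)$, respectively. The first is contained in the second, so it remains to prove
\[
I^m\cap(t)\subset tI^{m-1}.
\]

This is clear away from $V$. At a closed point $p\in V$ we may check it in the completed local ring, by faithful flatness. As $\X\to C$ is smooth at $p$, this ring is $R[[t]]$ with $R=\C[[z_1,\dots,z_n]]$. Because $t\in I$, every element of $I$ has the form $g+th$ with $g\in I\cap R$. Multiplying $m$ such elements shows that
\[
I^m\subset R+tI^{m-1}.
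\]
Since $R\cap(t)=0$, an element of the right-hand side which is divisible by $t$ lies in $tI^{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z\subsetneq V=\X_0$ be a closed subscheme with ideal $J$, and let $c\in(0,\epsilon)$ be rational. By Lemmas \ref{smooth} and \ref{ample}, $(\cB,\cM_c)$ is a filling, so $\CM(\cB,\cM_c)\ge\CM(\X,\L)$. As $a_0$ and $\int_0^ca_0(x)\,dx$ are positive, Proposition \ref{compare} gives $\mu_c(J,L)\le\mu(V,L)$. The inequality extends to $c=\epsilon$ by continuity.
\end{proof}

\begin{rem}
The proof of Lemma \ref{smooth} does not use the regularity of $R$. Hence Theorem \ref{main} also holds for a singular variety $\X_0$, provided that the completed local ring of $\X$ at each closed point of $\X_0$ has the form $R[[t]]$. Some condition is needed for \eqref{fiber}: if $Z$ is a reduced point at which $\X$ is smooth and $\X_0$ has multiplicity $d$, then $\cB_0=\hat V+dE$.
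\end{rem}

\end{document}
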